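\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\EE}{\mathcal{E}}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Exact multiplicity with critical Sobolev exponent]
{The exact number of positive solutions for Brezis--Nirenberg and Kirchhoff type problems in a ball of $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the positive solutions of
\[
-\Bigl(a+b\int_{\BB}|\nabla u|^2\Bigr)\Delta u=\lambda u^q+u^5\ \text{ in }\BB,\qquad u=0\ \text{ on }\partial\BB,
\]
where $\BB$ is the unit ball of $\R^3$, $a>0$, $b\ge0$ and $1<q<5$. For $b=0$ we establish the picture that Brezis and Nirenberg proposed in 1983 on numerical grounds. If $1<q<3$, there is no solution below a threshold value of $\lambda$, exactly one at the threshold, and exactly two above it. For $3\le q<5$ we prove uniqueness for all $a$ and $b$, and for $q=3$ we give the existence threshold in closed form. For $1<q<3$ the exact count persists for small $b$ and bounded $\lambda$, whereas large $b$ produces at least four solutions for some $\lambda$. The main tool is a monotonicity formula for the second variation of the shooting problem.
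\end{abstract}

\maketitle

\section{Introduction and Main Result}

This paper is concerned with the number of classical solutions of
\[
\left\{\begin{aligned}
&-\Bigl(a+b\int_{\BB}|\nabla u|^2\Bigr)\Delta u=\lambda u^q+u^5\ \text{ in }\BB,\\
&u>0\ \text{ in }\BB,\qquad u=0\ \text{ on }\partial\BB,
\end{aligned}\right.\tag{$K_\lambda$}
\]
where $\BB$ is the unit ball of $\R^3$, $a>0$, $b\ge0$, $\lambda>0$ and $1<q<5$. The nonlocal coefficient comes from Kirchhoff's model of a string whose tension depends on its elongation. The choice $a=1$, $b=0$ gives the Brezis--Nirenberg problem
\[
-\Delta u=\lambda u^q+u^5,\quad u>0\ \text{ in }\BB,\qquad u=0\ \text{ on }\partial\BB.\tag{$P_\lambda$}
\]

The cubic power is a dividing line for critical problems in dimension three. He, Li and Peng \cite{hlp} constructed concentrating solutions of a singularly perturbed Kirchhoff equation with nonlinearity $f(u)+u^5$, and bounded their number from below by a Ljusternik--Schnirelmann category. They assume $f(u)\ge\lambda u^q$ with $3\le q<5$, and they need $\lambda$ large when $q=3$. He and Li \cite{hl} treated $1<q\le3$, again for large $\lambda$. For bounded domains see Figueiredo \cite{f} and Naimen \cite{n}. In these works the size of $\lambda$ serves to push a minimax level below a compactness threshold. This leaves open how large $\lambda$ has to be, and how many solutions there are.

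Both questions go back to the local problem. Brezis and Nirenberg \cite{bn} proved that $(P_\lambda)$ is solvable for every $\lambda>0$ if $3<q<5$. For $1<q\le3$ they proved that it is solvable for large $\lambda$ and not for small $\lambda$. On the basis of computations by Bristeau, they proposed the following description, with a threshold $\lambda_*=\lambda_*(q)>0$.

\smallskip\noindent
$(C_1)$ If $1<q<3$, then $(P_\lambda)$ has two solutions for $\lambda>\lambda_*$, one for $\lambda=\lambda_*$, and none for $\lambda<\lambda_*$.

\noindent
$(C_2)$ If $q=3$, then $(P_\lambda)$ has one solution for $\lambda>\lambda_*$ and none for $\lambda\le\lambda_*$.
\smallskip

Atkinson and Peletier \cite{ap} analysed radial solutions of large amplitude, and obtained at least two solutions for $1<q<3$ and large $\lambda$. Upper bounds on the number of solutions have proved harder. Uniqueness is known for a linear perturbation, see Kwong and Li \cite{kl} and Adimurthi and Yadava \cite{ay}. Erbe and Tang \cite{et} proved it for superlinear perturbations in dimensions six and higher, with partial results in lower dimensions. For the related equation $-\Delta u+u=\lambda u^q+u^p$ in $\R^3$ with $1<q<3$, nonuniqueness was found by D\'avila, del Pino and Guerra \cite{dpg} for $p$ close to $5$, and by Wei and Wu \cite{ww} for $p=5$. Recently Song and Zou \cite{sz} proved uniqueness for this equation for all subcritical powers in dimensions five and higher, and for restricted subcritical powers in lower dimensions. As far as we know, $(C_1)$ and $(C_2)$ have remained unproved.

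Our first result settles both of them.

\begin{theorem}\label{t1}
{\rm(i)} Let $1<q<3$. There is $\lambda_*>0$ such that $(P_\lambda)$ has no solution for $\lambda<\lambda_*$, exactly one for $\lambda=\lambda_*$, and exactly two for $\lambda>\lambda_*$.

\noindent{\rm(ii)} Let $q=3$. Then $(P_\lambda)$ has exactly one solution for $\lambda>8/(\sqrt3\,\pi)$, and none otherwise.

\noindent{\rm(iii)} Let $3<q<5$. Then $(P_\lambda)$ has exactly one solution for every $\lambda>0$.
\end{theorem}

In the range of exponents considered in \cite{hlp}, the count remains exact however strong the nonlocal term is. Let $S=3(\pi/2)^{4/3}$ be the best Sobolev constant in $\R^3$.

\begin{theorem}\label{t2}
Let $a>0$ and $b\ge0$. If $3<q<5$, then $(K_\lambda)$ has exactly one solution for every $\lambda>0$. If $q=3$, then $(K_\lambda)$ has a solution if and only if
\[
\lambda>\frac{4}{\sqrt3\,\pi}\Bigl(bS^{3/2}+\sqrt{b^2S^3+4a}\Bigr),
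\]
and this solution is unique.
\end{theorem}

Below the cubic power, the answer depends on $b$.

\begin{theorem}\label{t3}
Let $1<q<3$ and $a>0$. For every $b\ge0$ there is $\lambda_*(a,b)>0$ such that $(K_\lambda)$ has no solution for $\lambda<\lambda_*(a,b)$, at least one for $\lambda=\lambda_*(a,b)$, and at least two for $\lambda>\lambda_*(a,b)$. Moreover:

\noindent{\rm(i)} Given $\bar\lambda>\lambda_*(a,0)$, for all small $b$ we have $\lambda_*(a,b)<\bar\lambda$, and $(K_\lambda)$ has exactly one solution for $\lambda=\lambda_*(a,b)$ and exactly two for $\lambda_*(a,b)<\lambda\le\bar\lambda$.

\noindent{\rm(ii)} For all large $b$, there is a nonempty open interval of values of $\lambda$ for which $(K_\lambda)$ has at least four solutions.
\end{theorem}

\begin{remark}
The theorems count all positive solutions, with no restriction on energy or Morse index. They concern the ball. A potential term destroys the monotonicity of the Pohozaev function used below, and we do not count the solutions of the whole-space problems in \cite{hlp,ww}.
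\end{remark}

The proof is by shooting. The main difficulty is that, for $1<q<3$, degenerate solutions do exist, and we must show that the solution curve turns the same way at each of them. As in other exact multiplicity problems (see Ouyang and Shi \cite{os}), the direction is given by the sign of $\int f''(u)z^3$, where $f(u)=\lambda u^q+u^5$ and $z$ spans the kernel of the linearized operator. Here $z$ changes sign. Moreover, the corresponding integral vanishes for the Aubin--Talenti bubble, so the sign is decided by the deviation from the bubble.

Let us describe how we find this sign. Put
\[
m=\frac{q+1}2,\qquad \beta=\frac{5-q}2,\qquad\text{so that}\quad m+\beta=3 .
\]
For $\tau\in\R$, let $u=u(r;\tau)$ solve
\begin{equation}\label{ivp}
u_{rr}+\frac2ru_r+\frac14u^q+\frac34u^5=0,\qquad u(0)=\sqrt2\,e^{-\tau/2},\quad u_r(0)=0 .
\end{equation}
Let $R(\tau)$ be its first zero, and let $T=\log R$. The function
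\begin{equation}\label{scal}
U_\tau(y)=\bigl(\tfrac34R^2\bigr)^{1/4}u(R|y|;\tau)\quad\text{solves $(P_\lambda)$ with}\quad
\lambda=c_qR^\beta,\quad c_q=\tfrac14\bigl(\tfrac43\bigr)^{\frac{q-1}4}.
\end{equation}
Every solution of $(P_\lambda)$ is radial by \cite{gnn}, so it equals $U_\tau$ for exactly one $\tau$. Thus we have to study the critical points of $T$.

With $t=\log r$, the bubble is $ru^2=\sech(t-\tau)$. We use it as a clock. Where $ru^2$ decreases, we define a new independent variable $s$ by $ru^2=\sech s$. The unknowns are then $t$ and an energy $E$ that vanishes on bubbles. We form a Wronskian of the first and second $\tau$-derivatives of $(t,\log E)$. At a critical point of $T$, its final value is a positive multiple of $d^2T/d\tau^2$. A cubic identity bounds it from below at the point where $\partial_\tau E=0$. We then carry this information to the boundary by adding two corrections, which make the Wronskian monotone in the outer region.

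The corrections are modelled on the differential proof of Pr\'ekopa's theorem on log-concave marginals, see \cite{p,bl}. The use of a Pohozaev function to prove the monotonicity of a quotient in Lemma \ref{mono} is in the spirit of \cite{kl,sw}; see also \cite{sz}. The reduction of $(K_\lambda)$ to $(P_\lambda)$ by scaling is well known, see for example \cite{hlw}. The new ingredients are the bubble clock, the inequality of Lemma \ref{inner}, and the monotonicity formula \eqref{W2}.

Section 2 collects the properties of \eqref{ivp} that we need. Theorem \ref{t1} is proved in Section 3, and Theorems \ref{t2} and \ref{t3} in Section 4.

\section{Preliminaries}

While $u>0$ we have $u_r<0$ for $r>0$. We regard
\[
w=ru^2,\qquad X=-\frac{w_t}{w},\qquad N=e^{\beta t}w^m,\qquad E=w(X^2-1)+w^3
\]
as functions of $t=\log r$. We write $\int^t$ for the integral over $(-\infty,t)$ with respect to this variable. As $t\to-\infty$, we have $X\to-1$ and $w,N,E\to0$. Equation \eqref{ivp} reads
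\begin{equation}\label{X}
2wX_t=w(X^2-1)+3w^3+N=E+2w^3+N .
\end{equation}
It gives $E_t=XN$, and we also have $N_t=(\beta-mX)N$. Hence
\begin{equation}\label{poh}
E=\int^tNX,\qquad H:=mE+N=\beta\int^tN .
\end{equation}
The second formula is Pohozaev's identity.

\begin{lemma}\label{basic}
For every $\tau$, the first zero $R$ is finite. On $(-\infty,T)$ we have $0<w<1$ and $X_t>0$, and $X\to+\infty$ as $t\to T$. The function $E$ has exactly one zero, at which $X>0$, and $E$ is positive afterwards. As $t\to T$, both $E$ and $2wX_t$ tend to
\[
\EE(\tau):=\frac\beta m\int^TN>0 .
\]
\end{lemma}

\begin{proof}
Since $m>1$, \eqref{X} gives $2wX_t>H/m>0$. As long as $X\le0$ we have $E<0$, so $w^2<1-X^2$. Once $X>0$, the function $w$ decreases. Thus $w<1$ and $X_t>H/(2m)$, where $H$ is increasing. If $u$ were positive for all $r$, then $X$ would exceed $2$, and $2X_t>X^2-1$ would make it blow up in finite time. So $R<\infty$, and $X\to+\infty$ because $u_r(R)<0$. The remaining claims follow from \eqref{X} and \eqref{poh}.
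\end{proof}

Where $X>0$, define $s>0$ and $x\in(0,1)$ by
\[
w=\sech s,\qquad x=\tanh s,\qquad\text{so that}\quad w^2=1-x^2,\quad E=w(X^2-x^2).
\]
Then $s$ increases with $t$, and $s\to\infty$ as $t\to T$. \emph{A prime denotes $d/ds$, and a dot denotes $\partial/\partial\tau$ at fixed $s$.} In terms of $v=\sqrt w$,
\[
\frac{dt}{dv}=-2(E+v^2-v^6)^{-1/2},\qquad \frac{dE}{dv}=-2e^{\beta t}v^q .
\]
The right-hand sides and all their derivatives in $(t,E)$ are continuous up to $v=0$. Therefore $T$ and $\EE$ are smooth functions of $\tau$, and
\begin{equation}\label{lim}
(\dot t,\ddot t,\dot E,\ddot E)\to(\dot T,\ddot T,\dot\EE,\ddot\EE)\quad\text{as }s\to\infty .
\end{equation}

Where $E>0$, put $\psi=\log E$ and $Z=e^\psi/(wx^2)$. Since $t'=x/X$, we obtain the system
\begin{equation}\label{sys}
t'=p:=(1+Z)^{-1/2},\qquad \psi'=\phi:=\frac{xN}{E}=e^{\beta t-\psi}xw^m .
\end{equation}
Here $0<p<1$ and $\phi>0$, and both tend to $0$ as $s\to\infty$. Set
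\[
\mu=\tfrac12p(1-p^2),\qquad \nu=\tfrac12(3p^2-1),\qquad \omega=\frac{Z'}Z=\phi+x-\frac{2w^2}x .
\]
Then
\begin{equation}\label{pder}
\partial_\psi p=-\mu,\qquad \partial_\psi\mu=\nu\mu,\qquad p'=-\mu\omega,\qquad \mu'=\nu\mu\omega .
\end{equation}

\begin{lemma}\label{phi}
The following hold where $E>0$. If $q\le3$, then $\phi>2w^2/x$ and $\omega>x$. If $q\ge3$, then $\omega+\phi>\beta$.
\end{lemma}

\begin{proof}
Integrate $E'=e^{\beta t}xw^m$ from the zero of $E$. Since $t$ increases and $(w^m)'=-mxw^m$, we get $E<e^{\beta t}(1-w^m)/m$. That is,
\[
\phi>x\,\frac{m}{w^{-m}-1}.
\]
The fraction equals $2w^2/x^2$ at $m=2$. Its derivative in $m$ is the derivative of $z/(e^z-1)$ at $z=-m\log w$, which lies in $(-\frac12,0)$. This proves the claim for $m\le2$. For $m\ge2$ it gives $2\phi>4w^2/x-(m-2)$. Hence $\omega+\phi>2/x-x-(m-2)>3-m=\beta$.
\end{proof}

Next we describe the two ends of the solution curve. The behaviour of $R$ at large amplitude goes back to \cite{ap}, and we include a short proof. By \eqref{ivp} and \eqref{scal},
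\begin{equation}\label{D}
D(\tau):=\int_\BB|\nabla U_\tau|^2=\frac{\sqrt3\,\pi}2\int^T(3w^3+N).
\end{equation}

\begin{lemma}\label{ends}
{\rm(i)} As $\tau\to+\infty$, we have $R\to\infty$. If $q<3$, we also have $RD\to0$.

\noindent{\rm(ii)} As $\tau\to-\infty$, we have $R\to\infty$ if $q<3$, $R\to16/\pi$ if $q=3$, and $R\to0$ if $q>3$. If $q\ge3$, we also have $D\to S^{3/2}$.
\end{lemma}

\begin{proof}
(i) Let $\alpha=u(0)\to0$. The function $\alpha^{-1}u(\alpha^{-(q-1)/2}r)$ converges to a regular Lane--Emden solution of index $q<5$, which has a simple first zero. So $\alpha^{(q-1)/2}R$ has a positive limit. Moreover $RD\le CR^4\alpha^{q+1}\le C\alpha^{3-q}$.

(ii) The function $e^{\tau/2}u(e^\tau r)$ solves the equation in \eqref{ivp} with $u^q$ multiplied by $e^{\beta\tau}$. Hence it converges in $C^1_{\rm loc}[0,\infty)$ to $\sqrt2(1+r^2)^{-1/2}$. For each fixed $s>0$ it follows that
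\[
t(s)-\tau\to s,\qquad e^{-\beta\tau}E(s)\to I(s):=\int_{-\infty}^se^{\beta y}\tanh y\,\sech^my\,dy .
\]
If $\beta\ge m$, then $I(\infty)=\infty$. If $\beta<m$, then $I(\infty)=\frac\beta m\int_\R e^{\beta y}\sech^my\,dy>0$. Fix $\bar s$ with $I(\bar s)>0$. For $-\tau$ large and $s\ge\bar s$, we have $E>0$. Thus $p<1$ and $t(s)\le\tau+s+1$ there.

Let $q<3$, and suppose that $R$ stays bounded along a sequence $\tau\to-\infty$. Choose $1<\gamma<\min(\beta,m)$. Then $E'\le Ce^{\gamma t-ms}\le Ce^{\gamma\tau-(m-\gamma)s}$ for $s\ge\bar s$. So $\EE\le Ce^{\gamma\tau}$ and $Z\le Ce^{\gamma\tau+s}$. Since $p\ge1-Z/2$, we get
\[
T\ge t(\bar s)+\int_{\bar s}^{-\gamma\tau}\Bigl(1-\frac Z2\Bigr)ds\ge(1-\gamma)\tau-C\to+\infty,
\]
which is a contradiction.

Let $q\ge3$, so that $\beta<m$. By dominated convergence, $e^{-\beta\tau}E\to I$ uniformly on $[\bar s,\infty)$. Hence the ratio of $Z$ to $\frac12I(\infty)e^{\beta\tau+s}$ is uniformly as close to $1$ as we wish on $[\bar s,\infty)$, provided that $\bar s$ and then $-\tau$ are large. Also
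\[
\int_{\bar s}^\infty(1+ce^s)^{-1/2}ds=\log\frac4c-\bar s+o(1)\quad\text{as }c\to0^+ .
\]
Therefore $T=(1-\beta)\tau+\log(8/I(\infty))+o(1)$. For $q>3$ we have $\beta<1$. For $q=3$ we have $\beta=1$ and $I(\infty)=\pi/2$. This gives the limits of $R$.

Finally, for $q\ge3$ we have $\int^TN=m\EE/\beta\to0$. Since $w\le Ce^{-|t-\tau|}$, we also have $\int^Tw^3\to\int_\R\sech^3=\pi/2$. Thus $D\to3\sqrt3\,\pi^2/4=S^{3/2}$.
\end{proof}

We turn to the linearized equation. Let $\xi=\partial_\tau\log w$, the derivative being taken at fixed $t$. Then $\xi\to-1$ and $\xi_t\to0$ as $t\to-\infty$. Define
\[
h=3w^3+\frac{m-1}2N,\qquad Lz=(wz_t)_t+hz .
\]
Since $w^3/N=u^{2\beta}$, the quotients $h/N$ and $w^3/h$ are strictly decreasing. Differentiating \eqref{X} in $\tau$ and in $t$, we find
\begin{equation}\label{L}
L\xi=0,\qquad LX=\frac\beta2N .
\end{equation}
Consequently
\begin{equation}\label{M}
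w\xi_t=-\int^th\xi,\qquad M:=2w(\xi X_t-X\xi_t)=\beta\int^tN\xi .
\end{equation}
At fixed $t$, the $\tau$-derivative of $E$ is $M-N\xi$. So, where $X>0$,
\begin{equation}\label{dots}
\dot t=\xi/X,\qquad \dot E=M .
\end{equation}
Letting $t\to T$ in the identity $w\xi_t=wX_t\,\xi/X-M/(2X)$, we obtain
\begin{equation}\label{hxi}
\int^Th\xi=-\tfrac12\EE\dot T .
\end{equation}
If $\dot T>0$, then $\xi\to+\infty$ as $t\to T$. If $\dot T=0$, then $\partial_\tau u=u\xi/2$ is of class $C^2$ up to $r=R$ and vanishes there. In that case $\xi$ is of class $C^1$ up to $t=T$.

\begin{lemma}\label{mono}
If $\dot T(\tau)\ge0$, then $\xi_t>0$ on $(-\infty,T)$, and $\xi_t/X_t$ is strictly decreasing.
\end{lemma}

\begin{proof}
By \eqref{M}, $\xi_t>0$ near $-\infty$. Suppose that $\xi_t$ has a first zero $t_*<T$. Then $\int^{t_*}h\xi=0$, so $\xi(t_*)>0$. At $t_*$, \eqref{M} and \eqref{poh} give
\[
2wX_t\,\xi(t_*)=\beta\int^{t_*}N\xi<H\,\xi(t_*).
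\]
By \eqref{X}, this means $2w^3<(m-1)E$. Since $0<m-1<2$, we get $E>w^3$. Hence $X>1$ on $[t_*,T)$.

On this interval $z=e^{-t}(X-1)$ is positive. By \eqref{X} and \eqref{L},
\[
Lz=e^{-t}\Bigl(\frac\beta2N-h-2wX_t+w(X^2-1)\Bigr)=-2e^{-t}h<0 .
\]
By \eqref{hxi} we have $\int_{t_*}^Th\xi\le0$. So the set $\{\xi<0\}$ has a component $(t_-,t_+)$ with $t_*<t_-<t_+\le T$, and
\[
0<\int_{t_-}^{t_+}\xi\,Lz=\Bigl[w(\xi z_t-z\xi_t)\Bigr]_{t_-}^{t_+}.
\]
The expression in brackets is nonnegative at $t_-$. It is nonpositive at $t_+$ if $t_+<T$. If $t_+=T$, then necessarily $\dot T=0$, and the expression tends to $\frac12e^{-T}\EE\,\xi(T)\le0$. This contradiction shows that $\xi_t>0$.

Next, \eqref{L} and \eqref{M} give
\[
(wX_t)^2\Bigl(\frac{\xi_t}{X_t}\Bigr)_t=-\frac h2\Bigl(M+\beta w\xi_t\frac Nh\Bigr),\qquad
\Bigl(M+\beta w\xi_t\frac Nh\Bigr)_t=\beta w\xi_t\Bigl(\frac Nh\Bigr)_t>0 .
\]
The function $M+\beta w\xi_tN/h$ vanishes at $-\infty$. Hence it is positive, and the second claim follows.
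\end{proof}

\section{Proof of Theorem \ref{t1}}

Throughout this section, until the final proof, \emph{$\tau$ is a critical point of $T$.} Where $E>0$, put
\[
A=\dot\psi,\qquad B=\dot t,\qquad Y=A-\beta B .
\]
Differentiating \eqref{sys} once and twice in $\tau$, and using \eqref{pder}, we get
\begin{equation}\label{var}
\begin{gathered}
B'=-\mu A,\qquad A'=-\phi Y,\qquad (EY)'=\beta\mu EA,\\
(\ddot t\,)'=-\mu\ddot\psi-\nu\mu A^2,\qquad (\ddot\psi)'=\phi(\beta\ddot t-\ddot\psi)+\phi Y^2 .
\end{gathered}
\end{equation}
It follows that the Wronskian $W_0=E(A\ddot t-B\ddot\psi)$ satisfies
\begin{equation}\label{W0}
W_0'=-E\bigl(\nu\mu A^3+B\phi Y^2\bigr),\qquad W_0(\infty)=\dot\EE\,\ddot T .
\end{equation}

\begin{lemma}\label{points}
{\rm(i)} We have $\dot\EE>0$. The function $M$ has exactly one zero $t_0$, and $X$, $\xi$, $E$ are positive at $t_0$. Let $s_0$, $B_0$, $E_0$ be the values of $s$, $B$, $E$ there. Then $\eta=X-\xi/B_0$ is positive and decreasing on $(-\infty,t_0)$, and
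\begin{equation}\label{eta}
\eta(t_0)=\eta_t(t_0)=0,\qquad \int^{t_0}N\eta=E_0,\qquad \int^{t_0}h\eta=\tfrac12H(t_0).
\end{equation}
{\rm(ii)} We have $A,B>0$ on $(s_0,\infty)$. There is $s_1>s_0$ such that $Y<0$ on $[s_0,s_1)$ and $Y>0$ on $(s_1,\infty)$. The quotient $\delta=Y/A$ satisfies $0\le\delta<1$ on $[s_1,\infty)$, and
\begin{equation}\label{delta}
\delta'=\beta\mu-\phi\,\delta(1-\delta),\qquad \delta(s_1)=0,\qquad\delta(\infty)=1 .
\end{equation}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{mono} and \eqref{hxi}, $\xi$ changes sign exactly once and $\xi(T)>0$. Thus $M$ first decreases from $0$ and then increases. Since $wX\to0$ as $t\to T$, its final value is $\dot\EE=\EE\xi(T)>0$. So $M$ has exactly one zero $t_0$, and $\xi(t_0)>0$.

At $t_0$ we have $X\xi_t=\xi X_t$. Hence $X>0$ and $\xi/X=\xi_t/X_t$ there. By \eqref{dots}, this common value is $\dot t=B_0$. So $\eta$ has a double zero at $t_0$, and Lemma \ref{mono} gives $\eta_t<0$ for $t<t_0$. The first integral in \eqref{eta} follows from \eqref{poh} and $M(t_0)=0$, and it shows that $E_0>0$. The second follows by integrating $L\eta=\frac\beta2N$.

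(ii) On $(s_0,\infty)$ we have $A=M/E>0$. Since $B(\infty)=\dot T=0$, we also have $B=\int_s^\infty\mu A\,ds>0$. By \eqref{var}, $EY$ increases strictly from $-\beta E_0B_0<0$ to $\dot\EE>0$. This defines $s_1$. The claims on $\delta$ follow from $1-\delta=\beta B/A$ and \eqref{var}.
\end{proof}

This already disposes of the large exponents.

\begin{proposition}\label{large}
If $3\le q<5$, then $T$ has no critical point.
\end{proposition}

\begin{proof}
Suppose there is one, and put $d=1-p-\delta$. Then $d(s_1)>0$ and $d(\infty)=0$. The function $z(1-z)$ is $1$-Lipschitz on $[0,1]$, so
\[
\delta(1-\delta)\ge p(1-p)-|d|\ge\mu-|d|\quad\text{on }[s_1,\infty).
\]
By \eqref{pder}, \eqref{delta} and Lemma \ref{phi},
\[
d'=\mu(\omega-\beta)+\phi\,\delta(1-\delta)\ge\mu(\omega+\phi-\beta)-\phi|d|\ge-\phi|d| .
\]
Thus $Ed$ is nondecreasing as long as it is positive. This contradicts $Ed\to0$.
\end{proof}

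\emph{From now on $1<q<3$}, so that $1<m<2$ and $1<\beta<2$. Our goal is $W_0(\infty)>0$. We first bound $W_0$ at $s_0$.

\begin{lemma}\label{inner}
$W_0(s_0)\ge\beta^2E_0B_0^3$.
\end{lemma}

\begin{proof}
In this proof all integrals without limits are taken over $(-\infty,t_0)$.

\emph{Step 1. A cubic identity.} Since $B_0>0$, we can reparametrize the nearby solutions by $\theta=t(s_0)-t_0$. Translate the solution with parameter $\theta$ by replacing $t$ with $t+\theta$, so that $w(t_0)$ does not depend on $\theta$. For the translated family put
\[
\eta=-\partial_\theta\log w=X-\xi\,\frac{d\tau}{d\theta},\qquad g=\partial_\theta\eta .
\]
At $\theta=0$ this $\eta$ is the function of Lemma \ref{points}. For all small $\theta$ we have $\eta(t_0)=g(t_0)=0$ and
\[
L\eta=\frac\beta2N,\qquad \partial_\theta N=(\beta-m\eta)N,\qquad \partial_\theta X=\eta_t .
\]
Divide the first equation by $w$ and differentiate in $\theta$. This gives
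\[
Lg=w\eta_t^2+6w^3\eta^2+\tfrac12N\bigl(\beta-(m-1)\eta\bigr)^2 .
\]
The functions $\eta,g,\eta_t,g_t$ are bounded as $t\to-\infty$, so integration by parts produces no boundary terms. Hence
\[
\frac\beta2\int Ng=\int\eta\,Lg,\qquad
\int w\eta\eta_t^2=-\frac12\int\eta^2(w\eta_t)_t=\frac12\int h\eta^3-\frac\beta4\int N\eta^2 .
\]
Combining these three formulas, we obtain
\[
\beta\int Ng=\beta^2\int N\eta-\beta\Bigl(2m-\frac32\Bigr)\int N\eta^2+\int Q\eta^3,
\]
where
\[
Q=15w^3+(m-1)\bigl(m-\tfrac12\bigr)N=5h-\beta(m-1)N .
\]
On the other hand, differentiate $mE+N=\beta\int N$ twice in $\theta$ at $t_0$. The result is
\[
\partial_\theta^2E=\beta^2E+\beta\int N\bigl(-2\beta\eta+m\eta^2-g\bigr).
\]
At $\theta=0$ we use \eqref{eta} and conclude that
\begin{equation}\label{cubic}
\partial_\theta^2E=-2\beta^2E_0+\frac32\beta q\int N\eta^2-\int Q\eta^3 .
\end{equation}
Since $\dot E(s_0)=0$, we have $W_0(s_0)=-B_0\ddot E(s_0)=-B_0^3\,\partial_\theta^2E$. So it remains to prove that $\partial_\theta^2E\le-\beta^2E_0$.

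\emph{Step 2. Reduction to a scalar inequality.} Put $k=N(t_0)/E_0$, so that $H(t_0)=(m+k)E_0$. By \eqref{eta},
\[
\int Q\eta=\Gamma\int N\eta,\qquad \Gamma:=\tfrac52(m+k)-\beta(m-1)>0 .
\]
Both $Q/N$ and $\eta^2$ are decreasing. Chebyshev's integral inequality for the measure $N\eta\,dt$ therefore gives $\int Q\eta^3\ge\Gamma\int N\eta^3$. Also $\frac32\beta q\eta-\Gamma\eta^2\le9\beta^2q^2/(16\Gamma)$. Hence \eqref{cubic} yields
\[
\partial_\theta^2E\le-\beta^2E_0\Bigl(2-\frac{9q^2}{16\Gamma}\Bigr).
\]
It suffices to show that the number
\[
16\Gamma-9q^2=40(1+k)-5q^2-4q
\]
is nonnegative. This is clear if $q\le12/5$. It is also clear if $k\ge1/2$, because $q<3$.

\emph{Step 3. The remaining case does not occur.} Suppose that $q>12/5$ and $k<1/2$. On $[s_1,\infty)$ the function $A$ decreases, and $\mu=-p'/\omega\le-p'/x(s_1)$ by Lemma \ref{phi}. Since $A(s_1)=\beta B(s_1)$, we get
\[
B(s_1)=\int_{s_1}^\infty\mu A\,ds\le\beta B(s_1)\,\frac{p(s_1)}{x(s_1)} .
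\]
Thus $X=x/p\le\beta$ at $s_1$, and therefore $0<X(t_0)<13/10$.

At $t_0$, Lemma \ref{phi} gives $k=\phi/x>2(1-x^2)/x^2$, so $x^2>4/5$. Chebyshev's inequality for the measure $N\,dt$ gives $\int h\int N\eta\le\int h\eta\int N$. That is, $\int h\le(m+k)^2E_0/(2\beta)$. By \eqref{X},
\[
2\bigl(w(X+1)\bigr)_t=3w^3+N-w(X+1)^2\le h+\frac\beta2N .
\]
We integrate this, and use $m+k<5/2$ and $\beta>1$. At $t_0$ we find
\[
2w(X+1)\le\Bigl(\frac{(m+k)^2}{2\beta}+\frac{m+k}2\Bigr)E_0<\frac{35}8\,w\,(X^2-x^2).
\]
Hence $X^2-\frac{16}{35}(X+1)-\frac45>0$ at $t_0$. But this convex polynomial is negative at $X=0$ and at $X=13/10$, which is a contradiction.
\end{proof}

To pass from $s_0$ to infinity we need some further coefficients. Where $E>0$, put
\[
\sigma=\phi+x,\qquad \zeta=\frac{2w^2}x,\qquad j=\frac\zeta\phi,\qquad F=w^2\Bigl(m+1+\frac1{x^2}\Bigr),
\]
\[
\Pi=-\frac{\phi'}\phi=\phi-\beta p+(m+1)x-\frac1x,\qquad P=\Pi-\frac{jx}2 .
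\]
By Lemma \ref{phi}, $0<j<1$. Using $x'=w^2$ and $jx/2=w^2/\phi$, we compute
\begin{equation}\label{coef}
\omega=\sigma-j\phi,\quad \sigma'=-\phi P,\quad \Pi'=-\phi\Pi+F+\beta\mu\omega,\quad (jx)'=jx(\Pi-2x).
\end{equation}
It follows that
\begin{equation}\label{Pder}
P'+P\Bigl(\phi+\frac{jx}2\Bigr)=K+\beta\mu\sigma,\qquad
K:=F-w^2+jx^2\Bigl(1-\frac j4\Bigr)-\beta\mu\zeta .
\end{equation}

\begin{lemma}\label{est}
Where $E>0$ we have $P>0$ and
\[
P+\sigma\ge\frac{j\sigma}{a_1},\qquad K\ge\frac{2j\sigma}{a_2},
\]
with $(a_1,a_2)=(\frac45,3)$ if $x\le\frac12$, and $(a_1,a_2)=(\frac34,\frac{10}3)$ if $x>\frac12$. In both cases $a_2^2\le48(1-a_1)$.
\end{lemma}

\begin{proof}
We first show that $\phi\Pi>F$. This holds near the zero of $E$, where $\phi\to\infty$ and $\Pi=\phi+O(1)$. Suppose that equality holds at a first point. There, by \eqref{coef} and $\omega>0$,
\[
(\phi\Pi)'=-\phi\Pi^2+\beta\mu\omega\phi>-F^2/\phi .
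\]
By Lemma \ref{phi}, the Cauchy--Schwarz inequality and $m+2\le4$,
\[
\frac{F^2}\phi\le\frac{w^2}{2x^3}\bigl(1+(m+1)x^2\bigr)^2\le\frac{2w^2}{x^3}\bigl(1+(m+1)x^4\bigr)=-F' .
\]
So $(\phi\Pi-F)'>0$ at that point, which is impossible. Consequently
\begin{equation}\label{Fw}
\phi P>F-w^2\ge\frac{1+x^2}{2x}\,\zeta>0 .
\end{equation}

Since $jx\sigma=2w^2+jx^2\le2-x^2$, \eqref{Fw} gives
\[
\frac{P+\sigma}{j\sigma}\ge\frac1j+cj\ge1+c,\qquad c:=\frac{1+x^2}{2(2-x^2)}\in\Bigl(\frac14,1\Bigr).
\]
Moreover $c>1/3$ when $x>1/2$. This proves the bound on $P+\sigma$.

For $K$, note that $j\sigma=\zeta+jx$ and $\beta\mu\le2/(3\sqrt3)<2/5$. By \eqref{Fw},
\[
K\ge\Bigl(\frac{1+x^2}{2x}-\frac25\Bigr)\zeta+\frac34jx^2 .
\]
If $x\le1/2$, then $\zeta\ge3$ and $j\sigma\le\frac76\zeta$. So $K\ge\frac{17}{20}\zeta\ge\frac23j\sigma$. For general $x$, the same lower bound gives
\[
K-\frac35j\sigma\ge\frac{(1-x)^3(1+x)}{x^2}-\frac34jx\Bigl(\frac45-x\Bigr).
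\]
The right-hand side is positive for $x\ge4/5$. For $x\le4/5$ it is nonnegative, because $(1+x)/x^2\ge3x$ and
\[
(1-x)^3-\tfrac{27}{100}\bigl(\tfrac45-x\bigr)=\bigl(\tfrac7{10}-x\bigr)^2\bigl(\tfrac85-x\bigr)\ge0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{barrier}
If $s\ge s_1$ and $\nu>0$, then $\nu(a_1+a_2\mu)\le2p-1\le1-\delta$.
\end{lemma}

\begin{proof}
The condition $\nu>0$ means $p>1/\sqrt3$. We have
\[
2p-1-\nu-p\mu=\tfrac12(1-p)^2(p^2+2p-1)\ge0 .
\]
Also $\mu=p(1-\nu)/3$, so $p\ge12\nu\mu$. Hence
\[
2p-1-a_1\nu\ge(1-a_1)\nu+p\mu\ge2\sqrt{(1-a_1)\nu p\mu}\ge\sqrt{48(1-a_1)}\;\nu\mu\ge a_2\nu\mu .
\]
This is the first inequality.

Since $p$ decreases, the set of $s$ under consideration is empty or an interval starting at $s_1$. The function $2(1-p)-\delta$ is positive at $s_1$. Suppose that it has a first zero in this interval. By \eqref{pder} and \eqref{delta}, its derivative there is
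\[
\mu\Bigl(2\omega-\beta+\frac{4(2p-1)}{p(1+p)}\,\phi\Bigr).
\]
We have $8(2p-1)\ge p(1+p)$ on $[1/\sqrt3,1]$. By Lemma \ref{phi}, the bracket is therefore larger than $2x-2+w^2/x=x+1/x-2>0$. This is impossible at a first zero.
\end{proof}

\begin{proposition}\label{small}
If $1<q<3$, then $\ddot T>0$ at every critical point of $T$.
\end{proposition}

\begin{proof}
On $[s_0,\infty)$ define
\[
W_1=W_0+\frac{E\mu A^3}\sigma,\qquad W_2=W_1-\frac{EB\phi Y^2}P .
\]
From \eqref{pder}, \eqref{var}, \eqref{W0} and \eqref{coef} we get, for $s>s_0$,
\begin{equation}\label{W1}
W_1'=\frac{E\mu\phi A^3}\sigma\Bigl(1-3\delta-\nu j+\frac P\sigma\Bigr)-EB\phi Y^2 .
\end{equation}

\emph{Step 1. The interval $(s_0,s_1)$.} Here $\delta<0$, $\nu j<1$ and $P>0$, so the first term in \eqref{W1} is positive. Moreover $0<B\le B_0$ and $|EY|\le\beta E_0B_0$. Thus
\[
\int_{s_0}^{s_1}EB\phi Y^2\,ds\le\beta^2E_0^2B_0^3\int_{s_0}^{s_1}\frac{E'}{E^2}\,ds<\beta^2E_0B_0^3 .
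\]
Since $A(s_0)=0$, we have $W_1(s_0)=W_0(s_0)$. Since $Y(s_1)=0$, we have $W_2(s_1)=W_1(s_1)$. Lemma \ref{inner} now gives $W_2(s_1)>0$.

\emph{Step 2. The interval $(s_1,\infty)$.} We have $Y'=-\phi Y+\beta\mu A$ and $\beta B=(1-\delta)A$. Together with \eqref{Pder}, these give
\[
\Bigl(\frac{EB\phi Y^2}P\Bigr)'=\frac{E\mu\phi A^3}P\,(2\delta-3\delta^2)-EB\phi Y^2\Bigl(1+\frac{K+\beta\mu\sigma}{P^2}\Bigr).
\]
Subtract this from \eqref{W1}, and use $\beta BY^2=\delta^2(1-\delta)A^3$. With $\rho=\delta\sigma/P$, the result is
\begin{equation}\label{W2}
W_2'=\frac{E\mu\phi A^3}{\sigma^2}\Bigl[G_1(1-\rho)^2+G_2\,\rho^2-\nu j\sigma\Bigr],
\end{equation}
where
\[
G_1=P+(1-\delta)\sigma,\qquad G_2=\frac{(1-\delta)K}{\beta\mu}.
\]
Recall that $0\le\delta<1$ and $\beta<2$. By Lemma \ref{est},
\[
G_1\ge\frac{(1-\delta)j\sigma}{a_1},\qquad G_2\ge\frac{(1-\delta)j\sigma}{a_2\mu}.
\]
Therefore
\[
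G_1(1-\rho)^2+G_2\,\rho^2\ge\Bigl(\frac1{G_1}+\frac1{G_2}\Bigr)^{-1}\ge\frac{(1-\delta)j\sigma}{a_1+a_2\mu}\ge\nu j\sigma .
\]
The last inequality is trivial if $\nu\le0$, and it is Lemma \ref{barrier} if $\nu>0$. Hence $W_2'\ge0$ on $(s_1,\infty)$.

\emph{Step 3. The limit.} As $s\to\infty$, we have $\mu,\phi\to0$, $\sigma\to1$ and $\Pi\to m$. So $P\ge\Pi-\frac12$ stays away from zero. The functions $E$, $A$, $B$ are bounded by \eqref{lim}. Thus $W_2-W_0\to0$, and
\[
\dot\EE\,\ddot T=W_2(\infty)\ge W_2(s_1)>0 .
\]
Since $\dot\EE>0$ by Lemma \ref{points}, the proposition follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t1}]
By \eqref{scal}, the number of solutions of $(P_\lambda)$ is the number of roots $\tau$ of $c_qR(\tau)^\beta=\lambda$.

Let $1<q<3$. By Lemma \ref{ends}, $R\to\infty$ at both ends of $\R$, so $R$ has a minimum point $\tau_*$. By Proposition \ref{small}, every critical point of $R$ is a strict local minimum. Between two of them there would be a local maximum, so $\tau_*$ is the only critical point. This proves (i), with $\lambda_*=c_qR(\tau_*)^\beta$.

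Let $3\le q<5$. By Proposition \ref{large} and Lemma \ref{ends}, $\dot T>0$ on $\R$. The range of $R$ is $(16/\pi,\infty)$ if $q=3$, and $(0,\infty)$ if $q>3$. Since $c_3=1/(2\sqrt3)$, this proves (ii) and (iii).
\end{proof}

\section{Multiplicity of solutions to $(K_\lambda)$}

Let $u$ solve $(K_\lambda)$, and put $\ell=(a+b\int_\BB|\nabla u|^2)^{1/2}$. Then $\ell^{-1/2}u$ solves the local problem with parameter $\lambda\ell^{-\beta}$. So $u=\ell^{1/2}U_\tau$ for exactly one $\tau$, and $\ell^2=a+b\ell D(\tau)$. These steps can be reversed. Hence the solutions of $(K_\lambda)$ are in one-to-one correspondence with the roots $\tau$ of
\begin{equation}\label{Lam}
\lambda=\Lambda_b(\tau):=c_q\biggl(\frac{bRD+\sqrt{b^2(RD)^2+4aR^2}}2\biggr)^{\beta}.
\end{equation}
We have $9w^3+mN=3h+\frac\beta2N$. So \eqref{D}, \eqref{M}, \eqref{dots} and \eqref{hxi} give
\begin{equation}\label{Ddot}
\dot D=\frac{\sqrt3\,\pi}2\int^T(9w^3+mN)\,\xi=\frac{\sqrt3\,\pi}4\bigl(\dot\EE-3\EE\dot T\bigr).
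\end{equation}
In particular, $D$ and $\Lambda_b$ are smooth.

\begin{lemma}\label{RD}
If $3\le q<5$, then $RD$ is increasing in $\tau$.
\end{lemma}

\begin{proof}
We know that $\dot T>0$. By Lemma \ref{mono}, $\xi$ increases from $-1$ to $+\infty$. Let $c>0$ be the value of the decreasing function $w^3/h$ at the zero of $\xi$. Then $(w^3-ch)\xi\le0$, and \eqref{hxi} gives
\[
\int^Tw^3\xi\le c\int^Th\xi<0 .
\]
Now write $9w^3+mN=(2mh-3\beta w^3)/(m-1)$. Since $\beta\le m-1$, we obtain
\[
\int^T(9w^3+mN)\,\xi>-\frac{m\EE\dot T}{m-1}=-\frac{\beta\,\dot T}{m-1}\int^TN\ge-\dot T\int^T(3w^3+N).
\]
By \eqref{D} and \eqref{Ddot}, this says that $\dot D+D\dot T>0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t2}]
Both $R$ and $RD$ are strictly increasing, and hence so is $\Lambda_b$. By Lemma \ref{ends}, $\Lambda_b\to\infty$ as $\tau\to+\infty$. As $\tau\to-\infty$, it tends to $0$ if $q>3$. If $q=3$, it tends to
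\[
\frac1{2\sqrt3}\cdot\frac{16}\pi\cdot\frac{bS^{3/2}+\sqrt{b^2S^3+4a}}2 .
\]
The theorem follows from \eqref{Lam}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t3}]
We have $\Lambda_b\ge\Lambda_0=c_qa^{\beta/2}R^\beta$. So $\Lambda_b\to\infty$ at both ends of $\R$, and the first assertion holds with $\lambda_*(a,b)=\min\Lambda_b$.

(i) The set $J=\{\Lambda_0\le\bar\lambda\}$ is a compact interval. By Proposition \ref{small}, the only critical point of $\Lambda_0$ is the nondegenerate minimum $\tau_*$, which lies inside $J$. As $b\to0$, we have $\Lambda_b\to\Lambda_0$ in $C^2(J)$. So for small $b$ the function $\Lambda_b$ has exactly one critical point in $J$. It is a minimum, with value less than $\bar\lambda$. Moreover $\Lambda_b\ge\bar\lambda$ on $\partial J$, and $\Lambda_b>\bar\lambda$ outside $J$. This gives the stated count.

(ii) At $\tau_*$ we have $\dot T=0$ and, by Lemma \ref{points}, $\dot\EE>0$. By \eqref{Ddot}, the derivative of $RD$ at $\tau_*$ is positive. By Lemma \ref{ends}, $RD\to0$ as $\tau\to+\infty$. Hence there are $\tau_2>\tau_1>\tau_*$ with
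\[
(RD)(\tau_2)<(RD)(\tau_*)<(RD)(\tau_1).
\]
As $b\to\infty$, we have $b^{-\beta}\Lambda_b\to c_q(RD)^\beta$ pointwise. So $\Lambda_b(\tau_2)<\Lambda_b(\tau_*)<\Lambda_b(\tau_1)$ for large $b$. If $\Lambda_b(\tau_*)<\lambda<\Lambda_b(\tau_1)$, then \eqref{Lam} has a root in each of the intervals $(-\infty,\tau_*)$, $(\tau_*,\tau_1)$, $(\tau_1,\tau_2)$ and $(\tau_2,\infty)$.
\end{proof}

\end{document}
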